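# THE RÖNTGEN INTERACTION AS A CHANNEL FOR VORTEX FORMATION IN AN ELECTRIC BOSE EINSTEIN CONDENSATE

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Röntgen interaction is examined in a Raman vortex coupler formed by two co-propagating twisted beams. It has been reported that this term acts between different levels from the −d·E term and leaves the vorticity unchanged. We show that it obeys the same parity rule as −d·E and opens a vortex channel carrying one extra unit of circulation. In beams with no axial electric field, −d·E leaves this channel closed to all orders. For far-detuned wide beams, its Rabi frequencies are tied to those of the ordinary channel by a parameter-free sum rule, valid for any atom number, axially symmetric trap and interaction strength. The sum rule is the equality case of a sharp bound that holds in any light field. For an ideal condensate we prove that the Röntgen channel can transfer the whole population into a vortex state.

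## 1. Introduction

Light carrying orbital angular momentum [1] can set atoms into quantized rotation [2]. Marzlin et al [3] proposed using two Laguerre Gaussian (LG) beams to drive a Bose Einstein condensate (BEC) into a vortex state by a Raman transition, and transfer of this kind has since been observed [4]. Later work showed that the axial electric field of a focused beam opens further vortex channels [5]. For Bessel beams, Jáuregui [6] found that dipole transitions with Δm = 0 occur for transverse magnetic modes but not for transverse electric ones. A recent wave-packet treatment of a single free atom, which retains the centre-of-mass currents, is given in [7].

A moving electric dipole also couples to the magnetic field of the light, through the Röntgen term [8]. This term has been studied in connection with the momentum of light in condensates [9] and with geometric phases [10], but it is usually discarded as small when selection rules for twisted light are derived [11]. Sonnleitner and Barnett [12] showed, for a classical centre of mass in a plane wave, that it couples the transverse velocity to the axial component of the dipole. Bousiakou et al [13] examined it in the coupler of [3]. They concluded that it connects 3s to 3d, whereas −d·E connects 3s to 3p, and that it therefore has no direct effect on the vorticity.

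In this work we quantize the centre-of-mass motion and include the interactions between atoms. We first correct the selection rule of [13] and show that the coupling noted in [12] creates vortices in a channel forbidden to −d·E. We then obtain our main results: a sharp bound on the Röntgen amplitudes in any field, equation (5.4); a sum rule for the coupler, equation (5.6); and complete transfer of an ideal condensate, equation (6.5).

## 2. The Raman vortex coupler with transverse electric beams

We consider N bosonic alkali atoms of mass M. As in [13] they form an *electric BEC*, meaning that they couple to the light only through their electric dipole moment $\mathbf d$. The light is classical and spontaneous emission is omitted. The Hamiltonian is

$$H=\sum_{j=1}^N\Big[\frac{(\mathbf P+\mathbf d\times\mathbf B)^2}{2M}+U(\mathbf r)+H_{at}-\mathbf d\cdot\mathbf E\Big]_j+\sum_{i<j}\big[V(r_{ij})+V_s(r_{ij})\mathcal P_{ij}\big].\tag{2.1}$$

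The trap U is smooth, axially symmetric and grows at least like a power of r. The pair potentials V and $V_s$ are smooth and bounded. The operator $\mathcal P_{ij}$ projects two F = 1 ground-state atoms onto total spin zero, which allows for the two scattering lengths of a spin-1 gas [14].

The internal Hamiltonian $H_{at}$ is diagonal in states $|F,M_F\rangle$ of definite parity. We retain a finite number of complete hyperfine multiplets, including those of the D₂ line, and write $|-\rangle,|0\rangle,|+\rangle$ for the F = 1 ground sublevels. All atoms start in $|-\rangle$.

With $\mathbf v=\mathbf P/M$, the part of the kinetic energy linear in $\mathbf B$ is the Röntgen term

$$V_R=\tfrac12\big[\mathbf v\cdot(\mathbf d\times\mathbf B)+(\mathbf d\times\mathbf B)\cdot\mathbf v\big]=-\mathbf d\cdot(\mathbf v\times\mathbf B)_{sym},\tag{2.2}$$

where "sym" denotes symmetric operator ordering. We also keep the quadratic term $(\mathbf d\times\mathbf B)^2/2M$. By the *−d·E theory* we mean (2.1) with $\mathbf d\times\mathbf B$ deleted.

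We introduce $\zeta=x+iy=\rho e^{i\phi}$ and $\mathbf e_\pm=(\hat{\mathbf x}\pm i\hat{\mathbf y})/\sqrt2$. For $l\ge0$ the transverse electric (TE) Bessel profile [6] is

$$\mathbf u_l=l!\,(2/\kappa)^l\big[J_l(\kappa\rho)e^{il\phi}\mathbf e_++J_{l+2}(\kappa\rho)e^{i(l+2)\phi}\mathbf e_-\big].\tag{2.3}$$

The coupler field is $\sum_{b=1,2}\mathbf E_be^{-i\omega_bt}+\text{c.c.}$, where

$$\mathbf E_1=A_1\mathbf u_{l_1}e^{ik_1z},\qquad \mathbf E_2=A_2\mathbf u_{l_2}^*e^{ik_2z},\qquad \mathbf B_b=\frac{\nabla\times\mathbf E_b}{i\omega_b},\tag{2.4}$$

and $k_b^2+\kappa^2=\omega_b^2/c^2$. These are exact solutions of Maxwell's equations with $E_z=0$. For beams much wider than the cloud, $\kappa\to0$, they become

$$\mathbf E_1=A_1\zeta^{l_1}\mathbf e_+e^{ik_1z},\qquad \mathbf E_2=A_2\zeta^{*\,l_2}\mathbf e_-e^{ik_2z},\qquad c\mathbf B_b=\hat{\mathbf z}\times\mathbf E_b.\tag{2.5}$$

These are the cores of the σ⁺ and σ⁻ LG beams of [3,13]. We write $L=l_1+l_2$. Absorption from beam 1 and emission into beam 2 together add $(L+2)\hbar$ to the total angular momentum $J_z$ of an atom.

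## 3. The Röntgen term and the selection rules

The factor $(\mathbf v\times\mathbf B)_{sym}$ in (2.2) acts only on the centre of mass. Hence, for internal states $\alpha,\beta$ and motional states $\psi,\psi'$,

$$\langle\beta,\psi'|V_R|\alpha,\psi\rangle=-\langle\beta|\mathbf d|\alpha\rangle\cdot\langle\psi'|(\mathbf v\times\mathbf B)_{sym}|\psi\rangle .\tag{3.1}$$

Thus the Röntgen term obeys the electric dipole selection rules, and its 3s–3d element vanishes by parity. The non-zero element in equation (3.19) of [13] comes from the operator $r\cos\theta\cos\phi$, which is even under inversion and so is not a component of $\mathbf d$. Any azimuthal dependence due to the flow belongs to the centre of mass and cannot be integrated with the electron coordinates.

The two couplings are distinguished by a different symmetry. Let S be internal inversion followed by $e^{-i\pi F_z}$, with $\mathbf F$ in units of ħ. This reflects the internal coordinates in the x–y plane, so that

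$$S^2=1,\qquad Sd_{x,y}S=d_{x,y},\qquad Sd_zS=-d_z,\qquad S|\pm\rangle=-|\pm\rangle,\qquad S|0\rangle=|0\rangle.\tag{3.2}$$

When $E_z=0$, S commutes with $\mathbf d\cdot\mathbf E$ as well as with $H_{at}$. The singlet state is even under $S_iS_j$, so the product $S_1\cdots S_N$ is conserved in the −d·E theory.

Thus in that theory the amplitude for one atom to reach $|0\rangle$, with the others in $|\pm\rangle$, vanishes at every intensity and detuning. If $V_s=0$, each $S_j$ is conserved and $|0\rangle$ stays empty. The Röntgen term contains $d_z(\mathbf v\times\mathbf B)_z$ and breaks this symmetry.

## 4. The Raman operator of the Röntgen channel

We set $d_+=\mathbf e_+\cdot\mathbf d$ and $v_+=\mathbf e_+\cdot\mathbf v$, and note that $[v_+,\zeta]=0$. For the fields (2.5) we have $c\,\mathbf v\times\mathbf B=\hat{\mathbf z}(\mathbf v\cdot\mathbf E)-v_z\mathbf E$. Including the Röntgen term, absorption from beam 1 and emission into beam 2 are therefore described by $-C_1$ and $-C_2$, where

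$$C_1=A_1\zeta^{l_1}\Big[d_+X_1+d_z\frac{v_+}{c}e^{ik_1z}\Big],\qquad C_2=A_2^*\zeta^{l_2}\Big[d_+X_2^\dagger+d_z\frac{v_+}{c}e^{-ik_2z}\Big],\tag{4.1}$$

and $X_b=e^{ik_bz}-\{v_z,e^{ik_bz}\}/2c$.

In this section we make the usual far-detuned elimination of the excited levels. That is, we neglect Zeeman and motional energies beside the optical detunings and the excited hyperfine intervals. Section 6 dispenses with this approximation. The Raman operator is then

$$W=C_2\Gamma_1C_1+C_1\Gamma_2C_2,\qquad \Gamma_1=(E_-+\hbar\omega_1-H_{at})^{-1},\quad \Gamma_2=(E_--\hbar\omega_2-H_{at})^{-1},\tag{4.2}$$

where $E_-$ is the energy of $|-\rangle$ and $\Gamma=\Gamma_1+\Gamma_2$ is a rotational scalar. The quadratic term commutes with S when $B_z=0$, so it does not connect $|-\rangle$ to $|0\rangle$.

We keep the leading order in 1/c in each channel. In particular $e^{i(k_1-k_2)z}$ is replaced by 1, since $\omega_1-\omega_2$ is a radio frequency. This gives

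$$\langle+|W|-\rangle=g\,\zeta^L,\qquad g=A_1A_2^*\langle+|d_+\Gamma d_+|-\rangle,\tag{4.3}$$

$$\langle0|W|-\rangle=A_1A_2^*\,\langle0|d_+\Gamma d_z+d_z\Gamma d_+|-\rangle\,\zeta^L\frac{v_+}{c}.\tag{4.4}$$

The two atomic factors are related. With $F_-=F_x-iF_y$ we have $[F_-,d_+]=-\sqrt2\,d_z$, and hence

$$[F_-,d_+\Gamma d_+]=-\sqrt2\,(d_+\Gamma d_z+d_z\Gamma d_+).$$

We take the element of this identity between $\langle0|$ and $|-\rangle$, using $F_-|-\rangle=0$ and $\langle0|F_-=\sqrt2\langle+|$. Thus

$$\langle0|W|-\rangle=-\frac gc\,\zeta^Lv_+ .\tag{4.5}$$

The operator $\zeta^Lv_+$ raises the orbital angular momentum by $(L+1)\hbar$. The extra unit comes from the spin of the light. The two channels are compared in Table 1.

| Transition | Motional operator | Vortex charge | Present in the −d·E theory |
|---|---|---|---|
| $M_F=-1\to+1$ | $g\zeta^L$ | $L$ | yes |
| $M_F=-1\to0$ | $-g\zeta^Lv_+/c$ | $L+1$ | no |

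**Table 1.** The ordinary and Röntgen channels of the coupler.

## 5. The Rabi frequencies in an interacting condensate

We denote the motional Hamiltonian by

$$H_m=\sum_j\Big[\frac{P_j^2}{2M}+U(\mathbf r_j)\Big]+\sum_{i<j}V(r_{ij}).$$

Its ground state $\Phi_0$, of energy $E_g$, is non-degenerate and strictly positive [15]. It is therefore symmetric and has zero angular momentum about z. Let $\Phi_n$ be a complete set of eigenstates symmetric in atoms 2, …, N, with energies $E_g+\varepsilon_n$.

Suppose that one atom is transferred to $|0\rangle$ or to an optically excited level. No pair then has a singlet component, so $V_s$ drops out. The exact final states are the symmetrized products of $\Phi_n$ with the internal state in which the first atom is the transferred one.

A transition with motional operator w has matrix element $\sqrt N\langle\Phi_n|w|\Phi_0\rangle$, where w acts on the first atom. We define the single-atom Rabi frequency as

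$$\Omega_n=\frac2\hbar\langle\Phi_n|w|\Phi_0\rangle .\tag{5.1}$$

Both (2.2) and (4.5) have the form $w=\frac12(\mathbf v\cdot\mathbf G+\mathbf G\cdot\mathbf v)$. We take $\mathbf G(\mathbf r)$ to be any smooth complex vector field, polynomially bounded together with its derivatives.

To evaluate (5.1) we factor out the ground state, as in Feynman's theory of liquid helium [16]. With $\boldsymbol\pi_j=\mathbf P_j+i\hbar\nabla_j\ln\Phi_0$, the Schrödinger equation for $\Phi_0$ gives

$$H_m-E_g=\frac1{2M}\sum_j\boldsymbol\pi_j^\dagger\cdot\boldsymbol\pi_j,\qquad \boldsymbol\pi_j\Phi_0=0,\qquad w=\frac{\boldsymbol\pi_1^\dagger\cdot\mathbf G+\mathbf G\cdot\boldsymbol\pi_1}{2M}.\tag{5.2}$$

In the last expression the two logarithmic derivatives cancel. We now form the 3N-component wave functions

$$Y_n=\frac{(\boldsymbol\pi_1\Phi_n,\dots,\boldsymbol\pi_N\Phi_n)}{\sqrt{2M\varepsilon_n}}\quad(n\ge1),\qquad Z=(\mathbf G(\mathbf r_1)\Phi_0,0,\dots,0).$$

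By (5.2) the $Y_n$ are orthonormal, $\Omega_0=0$, and

$$\langle\Phi_n|w|\Phi_0\rangle=\sqrt{\frac{\varepsilon_n}{2M}}\;\langle Y_n|Z\rangle .\tag{5.3}$$

Bessel's inequality then gives

$$\sum_{n\ge1}\frac{|\Omega_n|^2}{\varepsilon_n}\le\frac{2}{M\hbar^2}\,\langle|\mathbf G|^2\rangle ,\tag{5.4}$$

where the average is taken in $\Phi_0$.

Equality holds when $\mathbf G=\nabla\chi$. In that case $\boldsymbol\pi_j[\chi(\mathbf r_1)\Phi_0]=-i\hbar\delta_{j1}\mathbf G\Phi_0$. Expanding $\chi\Phi_0=\sum c_n\Phi_n$, we find $Z=(i/\hbar)\sum c_n\sqrt{2M\varepsilon_n}\,Y_n$. The series converges because $\chi\Phi_0$ has finite energy, so Z lies in the closed span of the $Y_n$.

For a one-photon transition to a level e in an arbitrary field of complex amplitude $\mathbf B_1$, we have $\mathbf G=\langle e|\mathbf d|-\rangle\times\mathbf B_1$. Thus a Röntgen transition that deposits motional energy ε has

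$$|\Omega|\le\frac1\hbar\sqrt{\frac{2\varepsilon}{M}}\;\langle|\mathbf G|^2\rangle^{1/2},$$

however large the zero-point kinetic energy of the gas. The constant in (5.4) cannot be lowered, since a plane wave polarized along z and driving a π transition makes $\mathbf G$ a gradient. Equation (5.4) is a spectral counterpart of Simon's diamagnetic inequality for bosons [17].

In the coupler, (4.5) corresponds to

$$\mathbf G=-\frac gc\,\zeta^L\mathbf e_+=\nabla\chi,\qquad \chi=-\frac{g\,\zeta^{L+1}}{\sqrt2\,(L+1)c}.$$

Since $w=(i/\hbar)[H_m,\chi]$, the Rabi frequencies of the Röntgen channel are

$$\Omega_n^R=-\frac{i\sqrt2\,g\,\varepsilon_n}{(L+1)\hbar^2c}\,\langle\Phi_n|\zeta^{L+1}|\Phi_0\rangle .\tag{5.5}$$

They vanish unless $\Phi_n$ has angular momentum $(L+1)\hbar$. Equality in (5.4) gives $\sum|\Omega_n^R|^2/\varepsilon_n=2|g|^2\langle\rho^{2L}\rangle/M\hbar^2c^2$.

For the Rabi frequencies $\Omega^E_n$ of the ordinary channel (4.3), closure gives $\sum|\Omega_n^E|^2=4|g|^2\langle\rho^{2L}\rangle/\hbar^2$. This holds whatever effect $V_s$ has on the final states. Thus we conclude that

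$$\boxed{\;\sum_n\frac{|\Omega_n^R|^2}{\varepsilon_n}=\frac1{2Mc^2}\sum_n|\Omega_n^E|^2\;}\tag{5.6}$$

No atomic matrix element, detuning, trap parameter, scattering length or atom number remains in the constant, and no mean-field approximation has been made. In particular, whenever the ordinary coupler works, the Röntgen vortex channel is open.

For an ideal gas in a harmonic trap of radial frequency $\omega_\perp$, each channel has a single line, and

$$\frac{|\Omega^R|}{|\Omega^E|}=\sqrt{\frac{(L+1)\hbar\omega_\perp}{2Mc^2}} .\tag{5.7}$$

For ⁸⁷Rb with $L=2$ and $\omega_\perp/2\pi=1$ kHz this ratio is $9\times10^{-12}$.

The factorization (5.2) also gives a bound at all orders in the field. We take $V_s=0$ and an arbitrary time-dependent field, and put $\mathbf K_j=\boldsymbol\pi_j+\mathbf d_j\times\mathbf B(\mathbf r_j,t)$. The kinetic, trap and pair terms of (2.1) then add up to $E_g+\sum_j\mathbf K_j^\dagger\cdot\mathbf K_j/2M$. In a Bose state Ψ, the motional energy per atom above the ground state is therefore $\varepsilon(t)=\|\mathbf K_1\Psi\|^2/2M$.

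Let Q project the first atom onto any chosen set of internal levels. Set $f=\langle Q\rangle$ and $\mathbf C=[\mathbf d\times\mathbf B,Q]=-\mathbf C^\dagger$. Then

$$\dot f=\frac i\hbar\langle[-\mathbf d\cdot\mathbf E,Q]\rangle+\frac{i}{2M\hbar}\langle\mathbf K_1^\dagger\cdot\mathbf C+\mathbf C\cdot\mathbf K_1\rangle .$$

By the Schwarz inequality, the second term is at most $\hbar^{-1}\sqrt{2\varepsilon/M}\,\|\mathbf C\Psi\|$ in magnitude. For $E_z=0$ and $Q=(1+S)/2$, the first term vanishes and $\mathbf C=(\hat{\mathbf z}\times\mathbf B)d_zS$. Thus, for any N and any intensity, the fraction of atoms in the forbidden levels obeys

$$|\dot f|\le\frac1\hbar\sqrt{\frac{2\varepsilon(t)}{M}}\;\big\langle d_z^2(B_x^2+B_y^2)\big\rangle^{1/2}.\tag{5.8}$$

## 6. Complete transfer of an ideal condensate

We now set $V=V_s=0$ and $U=\frac M2(\omega_\perp^2\rho^2+\omega_z^2z^2)$, so that all atoms share one orbital. We use the exact fields (2.4), with amplitudes $\lambda A_b$, and make neither the rotating-wave approximation nor the elimination of Section 4.

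Let $\psi_n\propto\zeta^n\psi_0$ be the lowest oscillator state of angular momentum $n\hbar$. The initial state and the target vortex are

$$|i\rangle=|-\rangle\psi_0,\qquad |f\rangle=|0\rangle\psi_{L+1},$$

and we tune $\hbar(\omega_1-\omega_2)=E_f-E_i$. To compensate the light shifts we add a level shift $\lambda^2\delta\,|0\rangle\langle0|$, which commutes with S. The one-atom Hamiltonian is

$$h(t)=h_0+\lambda\sum_\nu V_\nu e^{-i\nu t}+\lambda^2\sum_\mu D_\mu e^{-i\mu t}.\tag{6.1}$$

Here $h_0=P^2/2M+U+H_{at}$, ν runs over $\pm\omega_1,\pm\omega_2$, and μ over sums of two such frequencies. The $D_\mu$ contain the quadratic term and the level shift. For $\kappa>0$ the $D_\mu$ are bounded and the $V_\nu$ are first-order differential operators with smooth bounded coefficients. The evolution is therefore unitary.

We exclude accidental resonances by two conditions:

(a) For $s=i,f$, none of $E_s\pm\hbar\omega_b$, $E_s\pm2\hbar\omega_b$, $E_s\pm\hbar(\omega_1+\omega_2)$ is an eigenvalue of $h_0$.

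(b) For $r=-1,0,1,2$, the only eigenstates with energy $E_i+r\hbar(\omega_1-\omega_2)$ and $J_z/\hbar=-1+r(L+2)$ are $|i\rangle$ and $|f\rangle$.

Since $\psi_n$ is the unique lowest state of its angular momentum, these conditions fail only for a set of internal energies and values of $\omega_1$ of measure zero. Condition (b) requires a quadratic Zeeman shift, which detunes the next step $|0\rangle\to|+\rangle$.

We follow the standard averaging construction. Let $R(E)$ be the inverse of $E-h_0$ on the complement of its null space, and zero on that null space. For $s=i,f$ we define

$$|\xi_{s\mu}\rangle=\sum_{\nu+\nu'=\mu}V_{\nu'}R(E_s+\hbar\nu)V_\nu|s\rangle+D_\mu|s\rangle,$$

$$\varphi_s=e^{-iE_st/\hbar}\Big[|s\rangle+\lambda\sum_\nu e^{-i\nu t}R(E_s+\hbar\nu)V_\nu|s\rangle+\lambda^2\sum_\mu e^{-i\mu t}R(E_s+\hbar\mu)|\xi_{s\mu}\rangle\Big].$$

In $(h-i\hbar\partial_t)\varphi_s$ the terms of order λ cancel, by (a). At order $\lambda^2$ there remains the projection of each $|\xi_{s\mu}\rangle$ onto the eigenspace of energy $E_s+\hbar\mu$. By (a), (b) and conservation of angular momentum, this involves only $|i\rangle$ and $|f\rangle$. Hence

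$$(h-i\hbar\partial_t)\varphi_s=\lambda^2\sum_{s'=i,f}T_{s's}e^{-iE_{s'}t/\hbar}|s'\rangle+O(\lambda^3),\tag{6.2}$$

where $T_{s's}=\langle s'|\xi_{s\mu}\rangle$ with $\hbar\mu=E_{s'}-E_s$. The remainder is uniform in t because each $V_\nu R(E)$ is bounded. The matrix T is Hermitian because $V_\nu^\dagger=V_{-\nu}$ and $D_\mu^\dagger=D_{-\mu}$.

Let $i\hbar\dot c=\lambda^2Tc$, with $c_i(0)=1$ and $c_f(0)=0$. Then $\sum_sc_s\varphi_s$ satisfies the Schrödinger equation up to $O(\lambda^3)$. By unitarity, the exact solution starting from $|i\rangle$ obeys

$$\Big\|\psi(t)-\sum_sc_s(t)e^{-iE_st/\hbar}|s\rangle\Big\|\le\text{const}\,(\lambda+\lambda^3t).\tag{6.3}$$

It remains to show that $T_{fi}\neq0$. We first evaluate it at $\kappa=0$, where the quadratic term does not contribute. With $a=\sqrt{\hbar/M\omega_\perp}$ and $H_z$ the axial oscillator Hamiltonian,

$$v_+\psi_n=\frac{i\omega_\perp}{\sqrt2}\zeta\psi_n,\qquad \zeta\psi_n=a\sqrt{n+1}\,\psi_{n+1},\qquad X_b=e^{ik_bz}-\frac{[H_z,e^{ik_bz}]}{\hbar\omega_b}.$$

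Each intermediate transverse state in (4.1) is therefore unique. The axial level q enters with the weight

$$p_q=\langle0|e^{-ik_2z}|q\rangle\langle q|e^{ik_1z}|0\rangle=e^{-(\eta_1^2+\eta_2^2)/2}\frac{(\eta_1\eta_2)^q}{q!},\qquad \eta_b=k_b\sqrt{\frac{\hbar}{2M\omega_z}},$$

which is the same for both time orderings. Writing $\omega_{eq}=(E_e-E_-)/\hbar+q\omega_z$, we obtain

$$\begin{aligned}T_{fi}={}&\frac{i\omega_\perp A_1A_2^*a^{L+1}\sqrt{(L+1)!}}{\sqrt2\,\hbar c}\sum_{e,q}p_q\\
&\times\bigg\{\langle0|d_+|e\rangle\langle e|d_z|-\rangle\bigg[\frac{1-q\omega_z/\omega_2}{\omega_1-\omega_{eq}-(l_1+1)\omega_\perp}-\frac{1+q\omega_z/\omega_1}{\omega_2+\omega_{eq}+(l_2+1)\omega_\perp}\bigg]\\
&\quad+\langle0|d_z|e\rangle\langle e|d_+|-\rangle\bigg[\frac{1-q\omega_z/\omega_1}{\omega_1-\omega_{eq}-l_1\omega_\perp}-\frac{1+q\omega_z/\omega_2}{\omega_2+\omega_{eq}+l_2\omega_\perp}\bigg]\bigg\}.\end{aligned}\tag{6.4}$$

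Far from resonance, $2T_{fi}/\hbar$ reduces to (5.5).

At fixed $\omega_1-\omega_2$, expression (6.4) is meromorphic in $\omega_1$. The F′ = 0 level of the D₂ line gives it a pole at $\omega_{e0}+l_1\omega_\perp$ with non-zero residue. For generic internal energies no other term has a pole there. Hence (6.4) has only isolated zeros.

The bound $|J_l(x)|\le|x/2|^l/l!$ and the Bessel recurrence relations show that $\mathbf u_l$ and its derivatives are polynomially bounded, uniformly for small κ. By dominated convergence, the vectors $V_\nu|s\rangle$ and $D_\mu|s\rangle$ converge in norm as $\kappa\to0$. The resolvents are bounded and independent of κ, so $T_{fi}$ tends to (6.4). Away from the zeros of (6.4), $T_{fi}$ is therefore non-zero for all sufficiently small $\kappa>0$.

We fix such a κ and choose δ so that $T_{ff}=T_{ii}$. Then $|c_f|^2=\sin^2(\Omega t/2)$, with $\Omega=2\lambda^2|T_{fi}|/\hbar$. At $t=\pi/\Omega$ the error in (6.3) is $O(\lambda)$, and thus

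$$|\langle f|\psi(\pi/\Omega)\rangle|^2=1-O(\lambda^2).\tag{6.5}$$

In the −d·E theory the same population is exactly zero at all times, by Section 3. The Röntgen term therefore takes an arbitrarily large fraction of the condensate into a vortex of charge $L+1$ that would otherwise never form.

## 7. Comparison with the axial field of a Laguerre Gaussian beam

A circularly polarized LG beam of finite waist $w_0$ is not TE, and its axial field competes with the Röntgen term. We work to leading order in $1/kw_0$, for a cloud at the focus.

For the transverse field $u\,\mathbf e_+e^{ikz}$, with $u=\zeta^le^{-\rho^2/w_0^2}$, the condition $\nabla\cdot\mathbf E=0$ gives

$$E_z=\frac ik\,(\mathbf e_+\cdot\nabla u)\,e^{ikz}=-\frac{i\zeta u}{\sqrt2\,z_R}e^{ikz},\qquad z_R=\frac{kw_0^2}2 .$$

The Röntgen term adds $\{u,v_+\}e^{ikz}/2c$ to this field. We use $v_+\psi_0=i\omega_\perp\zeta\psi_0/\sqrt2$ and $[v_+,u]e^{ikz}=-(\hbar k/M)E_z$ to obtain

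$$\big[E_z+(\mathbf v\times\mathbf B)_{z,sym}\big]\psi_0=\Big(1-\frac{\omega_\perp z_R}{c}-\frac{\hbar\omega}{2Mc^2}\Big)E_z\psi_0 .\tag{7.1}$$

The last term is a negligible recoil correction. Thus every π absorption amplitude from the trap ground state is multiplied by $1-\omega_\perp z_R/c$, whatever the value of l.

The axial field dominates for $z_R\ll c/\omega_\perp$, the Röntgen term dominates for $z_R\gg c/\omega_\perp$, and the two cancel at $z_R=c/\omega_\perp$. At 780 nm the cancellation needs a waist of 11 cm in a 1 kHz trap, or 3.4 mm in a 1 MHz trap. The TE beams of Section 2 remove this competition at any beam width.

## 8. Conclusions

The Röntgen term obeys the electric dipole parity rule and does change the vorticity produced by a Raman coupler. It opens a channel of charge $L+1$ that is closed to −d·E at all orders in TE beams, and it can transfer an ideal condensate completely. In an interacting gas its strength in the far-detuned, wide-beam coupler is fixed by the sum rule (5.6), and in arbitrary fields it is limited by (5.4).

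Complete transfer has been proved only without interactions, and all the results refer to the model (2.1). The new channel is very weak. Spontaneous emission, polarization errors, long-range dipolar forces and higher multipoles would all compete with it, and we make no claim that it is observable at present.
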